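\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\bj}{\bar\jmath}
\newcommand{\bk}{\bar k}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{Howe Duality for Lie Superalgebras via Odd Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $(gl(p|q),gl(m|n))$ Howe duality on
$S(\C^{p|q}\otimes\C^{m|n})$, including the formulas of Cheng and Wang
for the highest weight vectors. One sequence of odd reflections on each
side matches these vectors with the products of minors of the classical
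theory. The proof uses neither Schur--Sergeev duality nor
representations of symmetric groups. For all $p,q,m,n$ we write the
highest weight vectors as products of minors and entries of a Schur
complement. The method also applies to the skew-symmetric algebra and
to the algebras built on $S^2\C^{m|n}$.
\vspace{.3cm}

\noindent{\bf Key words:} Lie superalgebra, Howe duality, odd
reflection, Schur complement.
\vspace{.3cm}

\noindent{\bf Mathematics Subject Classifications (2020):} 17B10, 15A72.
\end{abstract}

\maketitle

\section{Introduction}

Howe duality describes the joint decomposition of a module under two
commuting reductive actions \cite{H1,H2}. In its basic example, two
copies of $gl(N)$ act on the polynomials in the entries of an
$N\times N$ matrix. Each partition $\la$ of length at most $N$
contributes one irreducible summand, whose highest weight vector is a
product $\Delta(\la)$ of leading minors.

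Cheng and Wang \cite{CW1} extended this picture to the action of
$gl(p|q)\times gl(m|n)$ on the supersymmetric algebra
$S(\C^{p|q}\otimes\C^{m|n})$. Their main result has two parts: a
multiplicity-free decomposition with explicit highest weights
\cite[Theorem~3.2]{CW1}, and a formula for every highest weight vector
\cite[Theorem~4.5]{CW1}. Our purpose is to obtain both parts from one
elementary argument.

The argument goes as follows. We add auxiliary even basis vectors to
both spaces until they outnumber the degree. All highest weight vectors
are then the classical $\Delta(\la)$. Next we move the auxiliary vectors
behind the odd ones. Each step is a computation in $gl(1|1)$ and gives
a bijection on highest weight vectors. Finally we keep those vectors in
which the auxiliary variables have disappeared. What remains is
\begin{equation}\label{intro}
v_\la=\prod_{(i,j)\in\la,\ i>m}E_{\bj\,i}\
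      \prod_{(i,j)\in\la,\ i>p}E^{\bj\,i}\ \Delta(\la),
\qquad \la_{m+1}\le n,\quad\la_{p+1}\le q,
\end{equation}
where $E_{\bj\,i}$ and $E^{\bj\,i}$ are odd root vectors for the two
actions. Thus the hook conditions, the highest weights, multiplicity
one and the vectors are found together. We assume only the first facts
of highest weight theory, and we prove the classical case that we need.

Let us compare this with earlier work. The decomposition, without the
highest weights, was found combinatorially by Brini, Palareti and
Teolis \cite{BPT}. In \cite{CW1} and in Sergeev's paper \cite{S2} it is
deduced from Schur--Sergeev duality \cite{S1,BR}. That deduction is
brief, but its input requires a double centralizer theorem, the
representation theory of symmetric groups and a determination of the
hook highest weights. The highest weight vectors in \cite{CW1} then need
a separate and much longer construction. Recently Bi, Chen, Wang and
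Wang \cite[Theorem~C]{BCWW} used the Gauss decomposition of the
supergroup to recover these vectors for $p=m$, in terms of a Schur
complement. Our Theorem~\ref{product} extends their formula to
$p\ne m$. Schur complements also occur in Marko's work on induced
supermodules \cite{Ma}.

The tools we use are known. For odd reflections see \cite{PS}, and for
highest weights of polynomial modules relative to other Borel
subalgebras see \cite{OP,CLW}. Enlarging the even part and returning by
odd reflections is a way of identifying the highest weights in
Schur--Sergeev duality (cf.\ \cite[Chapter~3]{CW2}), and it underlies
super duality \cite{CL}. These are the closest precedents for
Proposition~\ref{transfer}. Auxiliary variables removed by polarization
go back to Capelli and were developed for superalgebras by Brini and
Teolis (see \cite{B}). Complete reducibility by unitarity is standard
(cf.\ \cite{GZ}). The simplification comes from applying the reflections
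to the whole space of highest weight vectors of the symmetric algebra.
This makes the symmetric group and the double centralizer theorem
unnecessary, and the vectors \eqref{intro} are automatically nonzero,
polynomial and of highest weight.

The paper is arranged as follows. Section~\ref{classical} treats the
classical case. Section~\ref{actions} proves the duality and
\eqref{intro}, and derives the other three decompositions of \cite{CW1}
from their classical versions. In Section~\ref{vectors} we evaluate
\eqref{intro} and recover the formulas of \cite{CW1}.
Section~\ref{square} does the same for $S(S^2\C^{m|n})$.

\section{The classical case}\label{classical}

We identify a partition $\la$ with its set of boxes $(i,j)$,
$1\le j\le\la_i$. Its transpose is $\la'$ and its size is $|\la|$. We put
$\langle l\rangle=\max(l,0)$.

Identify $S(\C^N\otimes\C^N)$ with the polynomials in the entries of a
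matrix $(x_a^c)$, where $a$ labels the rows. The two copies of $gl(N)$
act by
\[
E_{ab}=\sum_c x_a^c\frac{\pa}{\pa x_b^c},\qquad
E^{cd}=\sum_a x_a^c\frac{\pa}{\pa x_a^d}.
\]
Let $\Delta_r=\det(x_a^c)_{a,c\le r}$, with $\Delta_0=1$. For a
partition $\la$ of length at most $N$ set
$\Delta(\la)=\prod_j\Delta_{\la'_j}$. This polynomial has weight $\la$
for both actions, and it is killed by all $E_{ab}$ and $E^{ab}$ with
$a<b$.

\begin{lem}\label{gauss}
If a polynomial $f$ is killed by all $E_{ab}$ and $E^{ab}$ with $a<b$,
and has weight $\la$ for one of the two actions, then it is a multiple
of $\Delta(\la)$.
\end{lem}

\begin{proof}
The first condition says that $f$ is unchanged when a multiple of a row
is added to a later row, or a multiple of a column to a later column.
These operations make a generic matrix diagonal, so $f$ is determined
by its restriction to diagonal matrices. By the weight condition this
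restriction is a multiple of $\prod_i(x_i^i)^{\la_i}$, which is the
restriction of $\Delta(\la)$.
\end{proof}

The following classical decompositions \cite{H2} play no part in the
main result. They are the input for Theorem~\ref{others}. Let $V_N^\la$
be the irreducible $gl(N)$-module of highest weight $\la$. Let
$\mathcal E_k$ be the set of partitions of $2k$ into even parts, and
$\mathcal N_k$ the set of partitions of $2k$ with Frobenius symbol of the
form $(a_1+1,\dots,a_s+1\,|\,a_1,\dots,a_s)$. For $N\ge 2k$,
\begin{equation}\label{classicalothers}
\begin{gathered}
\Lambda^k(\C^N\otimes\C^N)\cong
 \bigoplus_{|\la|=k}V_N^\la\otimes V_N^{\la'},\\
S^k(S^2\C^N)\cong\bigoplus_{\la\in\mathcal E_k}V_N^\la,\qquad
\Lambda^k(S^2\C^N)\cong\bigoplus_{\la\in\mathcal N_k}V_N^\la .
\end{gathered}
\end{equation}

\section{Odd reflections and multiplicity-free actions}\label{actions}

We index the basis of $\C^{m|n}$ by the letters
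$1<\dots<m<\bar1<\dots<\bar n$. The parity $|a|$ is odd exactly for the
barred letters. The matrix units of $gl(m|n)$ are denoted by $E_{ab}$,
and a weight $\mu$ is the list of eigenvalues $\mu_a$ of the $E_{aa}$.

Given a total order on the letters, we call $E_{ab}$ a \emph{raising
operator} if $a$ precedes $b$. A vector is \emph{singular} if all raising
operators kill it. The order is the one above unless stated otherwise,
and $\Sing M$ is the space of singular vectors in $M$. Recall that a
finite-dimensional irreducible module has a single line of singular
vectors and is determined, up to parity, by its weight. For a product
of two general linear Lie superalgebras such a module is the tensor
product of irreducible modules for the factors.

A partition with $\la_{m+1}\le n$ is determined by the weight
\[
\la^\natural=(\la_1,\dots,\la_m;\
\langle\la_1'-m\rangle,\dots,\langle\la_n'-m\rangle).
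\]
We write $V^\la_{m|n}$ for the irreducible module with this highest
weight.

\subsection{From $gl(N)$ to $gl(m|n)$}

Call a finite-dimensional module \emph{polynomial of degree $d$} if it is
a sum of weight spaces and the coordinates of every weight are
nonnegative integers with sum $d$. Since no weight of such a module has
a negative coordinate,
\begin{equation}\label{zero}
E_{ab}\text{ kills every vector of weight $\mu$ with }\mu_b=0 .
\end{equation}

\begin{lem}\label{reflection}
Let $M$ be polynomial. Suppose that $i$ immediately precedes $\bj$ in one
order, and that a second order is obtained by interchanging these two
letters. For $v\in M$ of weight $\mu$ put
\[
\rho(v)=\begin{cases}v&\text{if }\mu_i=\mu_{\bj}=0,\\
E_{\bj\,i}\,v&\text{otherwise.}\end{cases}
\]
Then $\rho$ maps the space of singular vectors for the first order
isomorphically onto that for the second.
\end{lem}

\begin{proof}
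Put $e=E_{i\bj}$, $f=E_{\bj\,i}$ and $h=ef+fe=E_{ii}+E_{\bj\bj}$. Then
$e^2=f^2=0$, and $h$ commutes with $e$ and $f$. Since $i$ and $\bj$ are
neighbors, the span of the raising operators common to both orders is
stable under brackets with $e$ and $f$. Hence the joint kernel $K$ of
these operators is stable under $e,f,h$. The two spaces in question are
$K\cap\ker e$ and $K\cap\ker f$. Decompose them into eigenspaces of $h$.
For the eigenvalue $0$ they coincide, since there $e=f=0$ by
\eqref{zero}. For an eigenvalue $c\ne0$, the maps $f$ and $c^{-1}e$ are
mutually inverse isomorphisms between them.
\end{proof}

Let $M$ be a polynomial $gl(N|n)$-module of degree $d$, where
$N\ge\max(m,d)$. Let $M_{m|n}$ be the sum of the weight spaces with
$\mu_i=0$ for $m<i\le N$, and $M_{N|0}$ the sum of those with
$\mu_{\bj}=0$ for all $j$. They are modules over $gl(m|n)$ and $gl(N)$,
respectively. For a partition $\la$ of $d$, let $H_\la$ be the space of
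$gl(N)$-singular vectors of weight $\la$ in $M_{N|0}$. If
$\la_{m+1}\le n$, put
\[
F_\la=\prod_{(i,j)\in\la,\ i>m}E_{\bj\,i}.
\]
The factors anticommute, so their order affects only the sign.

\begin{prop}\label{transfer}
If $\la_{m+1}\le n$, then $F_\la$ is injective on $H_\la$ and
$F_\la H_\la$ has weight $\la^\natural$. Moreover,
\[
\Sing M_{m|n}=\bigoplus_{|\la|=d,\ \la_{m+1}\le n}F_\la H_\la .
\]
\end{prop}

\begin{proof}
We first show that $\Sing M=\bigoplus_\la H_\la$. Each $H_\la$ is singular
in $M$ by \eqref{zero}. Conversely, let $v\neq0$ be singular of weight
$\mu$. If $a<b$ and $\mu_a=0$, then both $E_{ab}$ and $E_{ba}$ kill $v$.
Hence so does $[E_{ab},E_{ba}]=E_{aa}\pm E_{bb}$, and $\mu_b=0$. The
nonzero coordinates of $\mu$ therefore come first, and there are at most
$d\le N$ of them. So $v$ lies in $M_{N|0}$, and $\mu$ is a partition
because it is a highest weight of a finite-dimensional $gl(N)$-module.

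Now move $\bar1$ to the left past $N,N-1,\dots,m+1$, then do the same with
$\bar2$, and so on. We arrive at the order
\begin{equation}\label{neworder}
1,\dots,m,\quad\bar1,\dots,\bar n,\quad m+1,\dots,N .
\end{equation}
Follow $H_\la$ through Lemma~\ref{reflection}. We claim that the
interchange of $i$ and $\bj$ applies $E_{\bj\,i}$ if $(i,j)\in\la$, and the
identity otherwise. Suppose this holds for the earlier interchanges.
Then the letter $i$ has given up the boxes of row $i$ to the left of
column $j$, and $\bj$ has received the boxes of column $j$ below row $i$.
So the current weight has
\[
\mu_i=\langle\la_i-j+1\rangle,\qquad\mu_{\bj}=\langle\la'_j-i\rangle .
\]
Both numbers vanish exactly when $(i,j)\notin\la$, which proves the
claim. Thus the singular vectors for \eqref{neworder} form the direct sum
of isomorphic images of the $H_\la$, and the image of $H_\la$ has weight
\begin{equation}\label{newweight}
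\mu_i=\la_i\ \ (i\le m),\qquad
\mu_{\bj}=\langle\la'_j-m\rangle,\qquad
\mu_i=\langle\la_i-n\rangle\ \ (i>m).
\end{equation}

Finally, a raising operator for \eqref{neworder} is either a raising
operator of $gl(m|n)$, or some $E_{ab}$ with $b\in\{m+1,\dots,N\}$. The
latter kills $M_{m|n}$ by \eqref{zero}. Hence $\Sing M_{m|n}$ is the sum
of those images that lie in $M_{m|n}$. By \eqref{newweight} they are the
ones with $\la_{m+1}\le n$. For these $\la$ the image is $F_\la H_\la$, and
its weight is $\la^\natural$.
\end{proof}

\subsection{The duality}

The algebra $S(\C^{p|q}\otimes\C^{m|n})$ is the polynomial superalgebra
on generators $z_a^c$ of parity $|a|+|c|$. Here $c$ is a letter for
$\C^{p|q}$ and $a$ is a letter for $\C^{m|n}$. As in \cite{CW1} we write
\[
x_l^i=z_l^i,\qquad\xi_l^k=z_l^{\bk},\qquad
\eta_j^i=z_{\bj}^i,\qquad y_j^k=z_{\bj}^{\bk}.
\]
With left derivatives, the supercommuting actions of $gl(p|q)$ and
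$gl(m|n)$ are
\[
E^{cd}=\sum_a z_a^c\frac{\pa}{\pa z_a^d},\qquad
E_{ab}=\sum_c(-1)^{(|a|+|b|)|c|}\,z_a^c\frac{\pa}{\pa z_b^c}.
\]
For large $N$ we regard this algebra and $S(\C^N\otimes\C^N)$ as
subalgebras of $S(\C^{N|q}\otimes\C^{N|n})$. The counterpart of $F_\la$ for
the upper indices is $F^\la=\prod_{(i,j)\in\la,\,i>p}E^{\bj\,i}$.

\begin{thm}\label{duality}
As a $gl(p|q)\times gl(m|n)$-module,
\[
S(\C^{p|q}\otimes\C^{m|n})\cong
\bigoplus_{\la_{p+1}\le q,\ \la_{m+1}\le n}V^\la_{p|q}\otimes V^\la_{m|n}.
\]
The summands are pairwise non-isomorphic, and
$v_\la=F_\la F^\la\Delta(\la)$ is a highest weight vector of the summand
indexed by $\la$.
\end{thm}

\begin{proof}
Declare the monomials orthogonal, with squared norm the product of the
factorials of the exponents. For this Hermitian inner product,
$\pa/\pa z$ is adjoint to left multiplication by $z$. Hence
$(E_{ab})^*=E_{ba}$ and $(E^{cd})^*=E^{dc}$. The orthogonal complement of
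a submodule is then a submodule, so each
$S^k(\C^{p|q}\otimes\C^{m|n})$ is completely reducible. It remains to find
its joint singular vectors. Fix $N\ge\max(k,m,p)$.

Apply Proposition~\ref{transfer} to the $gl(N|n)$-module of
$gl(p|q)$-singular vectors in $S^k(\C^{p|q}\otimes\C^{N|n})$. It shows that
the joint singular vectors we seek form the space
$\bigoplus_{\la_{m+1}\le n}F_\la H_\la$. Here $H_\la$ consists of the joint
singular vectors of $gl(N)$-weight $\la$ in $S^k(\C^{p|q}\otimes\C^N)$.

To find $H_\la$, apply the proposition again, now to the upper indices.
The $gl(N|q)$-module is the space $M'$ of $gl(N)$-singular vectors of
weight $\la$ in $S^k(\C^{N|q}\otimes\C^N)$, so that
$H_\la=\Sing M'_{p|q}$. By Lemma~\ref{gauss}, the only singular line in
$M'_{N|0}$ is $\C\Delta(\la)$, and it has weight $\la$. Hence $H_\la$ is the
line spanned by $F^\la\Delta(\la)$ if $\la_{p+1}\le q$, and it is zero
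otherwise.

So the $v_\la$ with $|\la|=k$ form a basis of the joint singular vectors.
Their weights are the asserted ones, and they are distinct.
\end{proof}

The remaining decompositions of \cite[Theorems~3.3--3.5]{CW1} follow in
the same way.

\begin{thm}\label{others}
There are isomorphisms
\begin{gather*}
\Lambda(\C^{p|q}\otimes\C^{m|n})\cong
\bigoplus_{\la_{p+1}\le q,\ \la'_{m+1}\le n}
V^\la_{p|q}\otimes V^{\la'}_{m|n},\\
S^k(S^2\C^{m|n})\cong
\bigoplus_{\substack{\la\in\mathcal E_k\\ \la_{m+1}\le n}}V^\la_{m|n},
\qquad
\Lambda^k(S^2\C^{m|n})\cong
\bigoplus_{\substack{\la\in\mathcal N_k\\ \la_{m+1}\le n}}V^\la_{m|n}.
\end{gather*}
\end{thm}

\begin{proof}
In each degree the left side embeds in a tensor product of copies of
$\C^{p|q}$ and $\C^{m|n}$. Make the products of basis vectors orthonormal.
The operator $E_{ab}$ changes one letter $b$ into $a$, with a sign that
depends only on $|a|+|b|$ and on the letters to the left. So its adjoint
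is $E_{ba}$, and likewise for $gl(p|q)$. This gives complete
reducibility.

If $M=S^k(S^2\C^{N|n})$, then $M_{m|n}=S^k(S^2\C^{m|n})$ and
$M_{N|0}=S^k(S^2\C^N)$, and the same holds with $\Lambda^k$ in place of
$S^k$. The last two formulas thus follow from
Proposition~\ref{transfer} and \eqref{classicalothers}. For the first,
apply the proposition twice as in the proof of Theorem~\ref{duality},
with \eqref{classicalothers} in place of Lemma~\ref{gauss}.
\end{proof}

\section{Product formulas for the highest weight vectors in
$S(\C^{p|q}\otimes\C^{m|n})$}\label{vectors}

We now evaluate $v_\la$. The substitution
$z_a^c\mapsto(-1)^{|a||c|}z_c^a$ interchanges the two actions, so we may
assume $p\ge m$. Throughout this section $\la_{p+1}\le q$ and
$\la_{m+1}\le n$. The symbol $\doteq$ denotes equality up to a nonzero
scalar.

\subsection{The case $m=0$}

\begin{lem}\label{m=0}
If $m=0$, then
\[
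v_\la\doteq\prod_{i=1}^p\eta_1^i\eta_2^i\cdots\eta_{\la_i}^i\
\prod_{i>p}\det(y_j^k)_{j,k\le\la_i}.
\]
\end{lem}

\begin{proof}
The right side is nonzero and has $gl(0|n)$-weight $\la'$. By
Theorem~\ref{duality} it suffices to see that it is singular. A raising
operator with two odd indices kills each factor, since any term it
produces has a repeated Grassmann variable, row or column. The other
raising operators are the $E^{id}$ with $i\le p$ and $d$ a later letter.
They replace $z_{\bj}^d$ by $\eta_j^i$. But $z_{\bj}^d$ occurs only for
$j\le\la_i$, and then $\eta_j^i$ is already a factor.
\end{proof}

\subsection{The general case}

We work in $S(\C^{N|q}\otimes\C^{N|n})$ with $\Delta_m$ inverted. Let
$(g_i^l)$ be the inverse of the matrix $(x_l^i)_{l,i\le m}$, so that
$\sum_{i\le m}x_b^ig_i^l=\delta_{bl}$ for $b,l\le m$. For letters
$a,c\notin\{1,\dots,m\}$ define the entries of the Schur complement by
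\[
s_a^c=z_a^c-\sum_{l,i\le m}z_l^c\,g_i^l\,z_a^i .
\]
Put $\la^+=(\la_1,\dots,\la_m)$ and $\la^-=(\la_{m+1},\la_{m+2},\dots)$.

\begin{thm}\label{product}
For $p\ge m$,
\begin{equation}\label{formula}
v_\la\doteq\Delta(\la^+)\prod_{i=m+1}^p
s_{\bar1}^i\,s_{\bar2}^i\cdots s_{\overline{\la_i}}^i\
\prod_{i>p}\det(s_{\bj}^{\bk})_{j,k\le\la_i}.
\end{equation}
In particular, the right side is a polynomial.
\end{thm}

\begin{proof}
The $z_a^c$ with $a,c\notin\{1,\dots,m\}$ generate a copy of
$S(\C^{N-m|q}\otimes\C^{N-m|n})$. On it define an algebra homomorphism by
$\phi(z_a^c)=s_a^c$. The operators $E_{ab}$ and $E^{cd}$ with no index in
$\{1,\dots,m\}$ are superderivations. They kill the $x_l^i$ with $l,i\le m$,
and they act on the $s_a^c$ by the same formulas as on the $z_a^c$. Hence
they commute with $\phi$ and with multiplication by $\Delta(\la^+)$.

For $r\ge m$ we have Schur's formula
$\Delta_r=\Delta_m\det(s_l^i)_{m<l,i\le r}$. It gives
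\[
\Delta(\la)=\Delta(\la^+)\,\phi\bigl(\Delta(\la^-)\bigr),
\]
where $\Delta(\la^-)$ is formed with the letters $m+1,m+2,\dots$ in place
of $1,2,\dots$. Since $p\ge m$, no factor of $F_\la F^\la$ has an index in
$\{1,\dots,m\}$. After the same renumbering, this product is the operator
$F_{\la^-}F^{\la^-}$ for the pair $gl(p-m|q)\times gl(0|n)$. Therefore
$v_\la=\pm\Delta(\la^+)\phi(v_{\la^-})$, and Lemma~\ref{m=0} gives
\eqref{formula}.
\end{proof}

For example, if $p=2$, $q=m=n=1$ and $\la=(1,1,1)$, then \eqref{formula}
reads
\[
x_1^1\,s_{\bar1}^2\,s_{\bar1}^{\bar1}
=(x_1^1\eta_1^2-x_1^2\eta_1^1)\,y_1^1-\xi_1^1\eta_1^1\eta_1^2 .
\]

\subsection{Marked diagrams}

The formula of Cheng and Wang is an expansion of \eqref{formula}, as we
now check. In a determinant with odd entries, the factors of each term
are ordered by rows.

For $m\le l\le p$, let $\Delta_{j,l}$ be the determinant with rows
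$(x_b^1,\dots,x_b^l)$, $b=1,\dots,m$, followed by $l-m$ copies of
$(\eta_j^1,\dots,\eta_j^l)$. Clearing the upper right block by column
operations gives
\[
\Delta_{j,l}=(l-m)!\,\Delta_m\,s_{\bj}^{m+1}\cdots s_{\bj}^{l}.
\]
Put $r=\la_{p+1}$, $r'=\la_{m+1}$ and $Z=\Delta_{1,p}\cdots\Delta_{r,p}$.
Grouping the first two factors of \eqref{formula} by the columns of
$\la$, we obtain
\begin{equation}\label{columns}
v_\la\doteq Z\prod_{i>p}\det(s_{\bj}^{\bk})_{j,k\le\la_i}\
\prod_{j=r+1}^{r'}\Delta_{j,\la'_j}\prod_{j>r'}\Delta_{\la'_j}.
\end{equation}

Let $X=(x_b^i)_{b,i\le p}$, whose rows $b>m$ consist of auxiliary
variables. For $I\subset\{1,\dots,p\}$, let $X_j(I)$ be $X$ with each row
in $I$ replaced by $(\eta_j^1,\dots,\eta_j^p)$.

A \emph{marking} $D$ assigns marks $b(i,j)\in\{1,\dots,m\}$ to some of the
boxes $(i,j)\in\la$ with $i>p$, the marks in each column being distinct.
(In \cite{CW1} such a mark is drawn in row $b(i,j)$ and column $j$ of the
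$(i-p)$-th marked diagram.) Let $|D|$ be the number of marks and $I_j$
the set of marks in column $j$. Let $\epsilon_D$ be the sign of the
permutation relating the two lexicographic orders of the marked boxes,
by $(i,j)$ and by $(j,b(i,j))$. Let $Y_{D,i}$ be the matrix
$(y_j^k)_{j,k\le\la_i}$ with row $j$ replaced by $(\xi_{b(i,j)}^k)_k$
whenever $(i,j)$ is marked. Set
\[
\Gamma=\frac{Z}{(\det X)^{r}}\sum_D(-1)^{\binom{|D|}2}\epsilon_D
\prod_{j=1}^r\frac{\det X_j(I_j)}{|I_j|!}\ \prod_{i>p}\det Y_{D,i},
\]
with the products taken in increasing order. This is the vector
$\Gamma(\la_{p+1},\la_{p+2},\dots)$ of \cite{CW1}, and $\Gamma=1$ if $r=0$.
The next statement thus covers all three cases of
\cite[Theorem~4.5]{CW1}.

\begin{thm}\label{marked}
We have $\Gamma=Z\prod_{i>p}\det(s_{\bj}^{\bk})_{j,k\le\la_i}$. Consequently
\[
\Gamma\prod_{j=r+1}^{r'}\Delta_{j,\la'_j}\prod_{j>r'}\Delta_{\la'_j}
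\]
is a highest weight vector of $V_{p|q}^\la\otimes V_{m|n}^\la$ in
$S(\C^{p|q}\otimes\C^{m|n})$.
\end{thm}

\begin{proof}
Invert $\det X$ and write $\eta_j^i=\sum_{b\le p}c_j^bx_b^i$ for $i\le p$,
with odd coefficients $c_j^b$. Multilinearity in the rows gives
\begin{equation}\label{cramer}
\det X_j(I)=|I|!\,\det X\prod_{b\in I}c_j^b ,
\end{equation}
with $b$ increasing. In particular, $\Delta_{j,p}$ is a multiple of
$c_j^{m+1}\cdots c_j^p$. So $Z$ annihilates every $c_j^b$ with $j\le r$ and
$b>m$. Modulo these elements we have
$\sum_{i\le m}g_i^l\eta_j^i\equiv c_j^l$ for $j\le r$, and hence
\[
s_{\bj}^{\bk}\equiv y_j^k+\sum_{b\le m}c_j^b\xi_b^k .
\]
Substitute this in $Z\prod_{i>p}\det(s_{\bj}^{\bk})$, and expand by choosing
one summand in each row of each determinant. Choices that repeat some
$c_j^b$ contribute zero, and the others are the markings $D$. Moving the
$c$'s to the left of the $\xi$'s produces the sign $(-1)^{\binom{|D|}2}$,
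and sorting them produces $\epsilon_D$. By \eqref{cramer} the sum is
$\Gamma$. The second assertion now follows from \eqref{columns}.
\end{proof}

\section{Product formulas for the highest weight vectors in
$S(S^2\C^{m|n})$}\label{square}

This algebra has generators $z_{ab}=(-1)^{|a||b|}z_{ba}$ of parity
$|a|+|b|$. In this section $\Delta_r=\det(z_{il})_{i,l\le r}$, and
$\Delta(\la)=\prod_j\Delta_{\la'_{2j}}$ for a partition $\la$ into even
parts. The latter is a singular vector of weight $\la$ in $S(S^2\C^N)$.
Let $(g_{il})$ be the inverse of $(z_{il})_{i,l\le m}$. For
$a,b\notin\{1,\dots,m\}$ put
\[
s_{ab}=z_{ab}-\sum_{i,l\le m}z_{ai}\,g_{il}\,z_{lb}.
\]

\begin{thm}
Let $\la$ have even parts and satisfy $\la_{m+1}\le n$. Then a highest
weight vector of $V_{m|n}^\la\subset S(S^2\C^{m|n})$ is
\[
F_\la\Delta(\la)\doteq
\Delta(\la^+)\prod_{i>m}\Pf(s_{\bj\bk})_{j,k\le\la_i}.
\]
\end{thm}

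\begin{proof}
The left side is a highest weight vector by
Proposition~\ref{transfer}. If $m=0$, the right side is a product of
leading Pfaffians of the generic skew-symmetric matrix. It is a nonzero
singular vector of weight $\la'$, so the two sides are proportional by
Theorem~\ref{others}.

In general $s_{ab}=(-1)^{|a||b|}s_{ba}$, so $\phi(z_{ab})=s_{ab}$ defines an
algebra homomorphism on $S(S^2\C^{N-m|n})$. As in the proof of
Theorem~\ref{product}, it commutes with the factors of $F_\la$, these
factors kill $\Delta(\la^+)$, and
$\Delta(\la)=\Delta(\la^+)\phi(\Delta(\la^-))$. Hence
$F_\la\Delta(\la)=\pm\Delta(\la^+)\phi(F_{\la^-}\Delta(\la^-))$, and the case
$m=0$ finishes the proof.
\end{proof}

\begin{rem}
By Cramer's rule, the element $\Delta(\xi_j,\xi_k)$ of
\cite[Section~5]{CW1} equals $-\Delta_ms_{\bj\bk}$. The vector $\Gamma(2l)$
constructed there is therefore
$(-\Delta_m)^l\Pf(s_{\bj\bk})_{j,k\le2l}$.
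\end{rem}

\end{document}
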